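# Stability near sums of ground states: optimal dependence on the number of bumps, signs and phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fan and Liao proved a stability estimate for $-\Delta u+u=|u|^{p-1}u$ near a sum of $m$ positive ground states, with a threshold and a constant depending on $m$. We prove it with a threshold independent of $m$, with the optimal dependence of the bound on $m$, and for complex phases in any arc shorter than $\pi$. We also answer their question about removing the phase restriction. The estimate holds for all phases if and only if $d=1$ or $m\le3$, and for all signs if and only if $d=1$ or $m\le6$. For four complex bumps, and for seven real bumps in the plane, we find the sharp rate that replaces it. For the cubic equation the Hölder exponents are $1/\sqrt2$ and $1/\sqrt3$.

## 1. Introduction

Let $d\ge1$ and $p>1$, with $p<\frac{d+2}{d-2}$ if $d\ge3$. We regard $H^1(\mathbb R^d;\mathbb C)$ as a real Hilbert space, with inner product $(\cdot,\cdot)$, norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. Put
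$$g(z)=|z|^{p-1}z,\quad E(u)=(1-\Delta)u-g(u),\quad \Gamma(u)=\|E(u)\|_*,\quad \phi(r)=r^{-\frac{d-1}2}e^{-r}.$$
Let $Q$ be the positive radial solution of $E(Q)=0$. For $m\ge2$, an *$m$-sum* and its separation are
$$\sigma=\sum_{j=1}^m e^{i\theta_j}Q(\cdot-y_j),\qquad R(\sigma)=\min_{j\ne k}|y_j-y_k|.$$
The sum is *real* if every $e^{i\theta_j}=\pm1$, and *positive* if every $e^{i\theta_j}=1$. Write $\operatorname{dist}_m(u)$ for the distance from $u$ to the set of all $m$-sums. Our basic hypothesis is that, for some $m$-sum $\tilde\sigma$,
$$\|u-\tilde\sigma\|\le\delta,\qquad R(\tilde\sigma)\ge1/\delta. \tag{H}$$

For $0<s\le s_0$, with $s_0$ small, set
$$F(s)=\begin{cases}s,&p>2,\text{ or }p=2,\ d\ge4,\\ s|\ln s|^{1/2},\quad s|\ln s|^{1/4},\quad s(\ln|\ln s|)^{1/2},&p=2,\ d=1,2,3\text{ respectively},\\ s^{p/2}|\ln s|^{-(p-1)(d-1)/4},&p<2.\end{cases}$$
Put $F(0)=0$ and $F(s)=sF(s_0)/s_0$ for $s>s_0$. Then $F$ increases, $F(s)/s$ is nonincreasing, and $F(s)\gtrsim s$. Near $0$, $F$ is comparable to the function $F_{d,p}$ of [3].

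### Previous results

Chen, Fan and Liao [3] proved that if $u$ is real, $\tilde\sigma$ is positive and (H) holds with $\delta=\delta(m,d,p)$, then some positive sum $\sigma$ satisfies
$$\|u-\sigma\|\le C(m,d,p)\,F(\Gamma(u)). \tag{1.1}$$
They showed that $F$ is optimal. Their work follows the critical-exponent results of Figalli–Glaudo [8] and Deng–Sun–Wei [6], and a related one-dimensional result of Wei–Wu [13].

For complex multi-bump sums, [3] proves (1.1) only when $p=3$ and the numbers $\cos(\theta_j-\theta_k)$, $j\ne k$, are either all $>c$ or all $<-c$, for some $c>0$. The first alternative confines the phases to an arc shorter than $\pi/2$, and the second forces $m\le3$. Whether this restriction can be removed is left open there. The later fractional analogue [4] also concerns positive sums with $m$ fixed.

### New results

Call $(u_n)$ an *$m$-bump sequence* if $\operatorname{dist}_m(u_n)>0$ and $\|u_n-\sigma_n\|\to0$ for some $m$-sums with $R(\sigma_n)\to\infty$. Call it real if $u_n$ and $\sigma_n$ are real.

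**Theorem A.** *Let $0\le\Theta<\pi$. There are $\delta,C>0$, depending only on $d,p,\Theta$, such that the following holds for every $m\ge2$. Assume (H). If $d\ge2$, assume also that the phases of $\tilde\sigma$ lie in an arc of length $\Theta$. Then some $m$-sum $\sigma$ satisfies*
$$\|u-\sigma\|\le C\sqrt m\,F\big(\sqrt m\,\Gamma(u)\big),\qquad \phi(R(\sigma))\le C\sqrt m\,\Gamma(u). \tag{1.2}$$
*Conversely, there are $c,m_0>0$, depending only on $d,p$, such that for each $m\ge m_0$ some real $m$-bump sequence with positive $\sigma_n$ satisfies*
$$\operatorname{dist}_m(u_n)\ge c\sqrt m\,F\big(\sqrt m\,\Gamma(u_n)\big).$$

For example, when $p>2$ the best constant in (1.1) is of order exactly $m$.

**Theorem B.** *Let $d\ge2$.*

*(a) There are $\delta,C$, depending only on $d,p$, such that (H) implies (1.2) whenever $m\le3$, and whenever $m\le6$ and $\tilde\sigma$ is real.*

*(b) There is $\varepsilon>0$ such that for every $m\ge4$ some $m$-bump sequence satisfies $F(\Gamma(u_n))\le\operatorname{dist}_m(u_n)^{1+\varepsilon}$. For $m\ge7$ the sequence can be taken real.*

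Thus (1.1) fails in the cases in (b), and $\Theta=\pi$ is not allowed in Theorem A.

**Theorem C.** *Suppose that either*

- *$d\ge2$, $m=4$ and $q=\sqrt2$; or*
- *$d=2$, $m=7$, $q=\sqrt3$, and $u,\tilde\sigma$ are real.*

*Assume $p>2q-1$. There are $\delta,C$, depending only on $d,p$, such that under (H) some $m$-sum $\sigma$ satisfies*
$$\|u-\sigma\|\le C\,F\Big(\Gamma(u)^{1/q}\,|\ln\Gamma(u)|^{-(1-\frac1q)\frac{d-1}2}\Big).$$
*The reverse inequality for $\operatorname{dist}_m$ holds, with another constant, along an $m$-bump sequence, which is real in the second case.*

In all the upper bounds, if $u$ and $\tilde\sigma$ are real, then $\sigma$ is real with the same signs as $\tilde\sigma$. So Theorems A and B(a) contain both multi-bump estimates of [3]. We do not determine the optimal rate in the remaining cases of B(b).

### Method and credit

We use a Lyapunov–Schmidt correction, as in [4, 6]. Testing the equation separately at each bump produces errors that accumulate with $m$. We avoid this with exact momentum and phase identities, in which the errors involve only derivatives of the multipliers (Proposition 4). We then use a bounded multiplier of Morawetz type.

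The description of signed bumps as a network of forces comes from [1, 12]. Rings of solitons with staircase phases appear in optics [7]. The centred hexagon was identified as a critical configuration for damped Klein–Gordon dynamics by Côte and Du, and Ishizuka [10] studies its perturbations in that setting. Stress matrices are a standard tool of rigidity theory [5].

## 2. Estimates uniform in the number of bumps

In Sections 2–4, implicit constants and $o(1)$ terms are uniform in $m$, and $R=R(\sigma)$ is large. We identify $\mathbb C$ with $\mathbb R^2$ and write $\langle x\rangle=(1+|x|^2)^{1/2}$. The matrix $g'(z)$ is symmetric, with eigenvalues $|z|^{p-1}$ and $p|z|^{p-1}$.

We use two classical facts [2, 9, 11].

- The radial profile satisfies $Q\sim-Q'\sim Q''\sim c_Q\phi$ at infinity.
- The kernel of $1-\Delta-g'(Q)$ is spanned by $iQ,\partial_1Q,\dots,\partial_dQ$.

In particular $Q\in H^3$, $|\nabla Q|+|\nabla^2Q|\lesssim Q$, and $Q(x)Q(x-y)\lesssim\phi(|y|)$ for $|y|\ge1$. Define
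$$P(r)=(Q,Q(\cdot-re_1))=\int Q^p\,Q(\cdot-re_1),\qquad T=-P'.$$
Dominated convergence gives, for some $c_0>0$,
$$P(r)\sim T(r)\sim-T'(r)\sim c_0\phi(r). \tag{2.1}$$

For an $m$-sum write
$$Q_j=Q(\cdot-y_j),\quad U_j=e^{i\theta_j}Q_j,\quad r_{jk}=|y_j-y_k|,\quad n_{jk}=\frac{y_j-y_k}{r_{jk}},\quad\theta_{jk}=\theta_j-\theta_k,$$
$$R_j=\min_{k\ne j}r_{jk},\qquad t_j=\phi(R_j),\qquad t=\phi(R).$$
Let $V_j$ be the Voronoi cell of $y_j$. A ball of radius $s$ contains at most $(1+2s/R)^d$ centres. Hence, for $\alpha>0$,
$$\sum_{k:\,|x-y_k|\ge s}e^{-\alpha|x-y_k|}\lesssim_\alpha(1+s/R)^de^{-\alpha s}. \tag{2.2}$$
In particular $\sum_jQ_j\lesssim1$. If $|\varphi_j|\le\epsilon e^{-|x-y_j|/4}$, then (2.2), Cauchy–Schwarz and duality give
$$\Big\|\sum a_j\varphi_j\Big\|_{L^2}^2\lesssim\epsilon^2\sum a_j^2,\qquad\sum|\langle\varphi_j,v\rangle|^2\lesssim\epsilon^2\|v\|_{L^2}^2. \tag{2.3}$$

We use the elementary inequalities
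$$\begin{aligned}|g(z+v)-g(z)|&\lesssim(|z|+|v|)^{p-1}|v|,\\ |g(z+v)-g(z)-g'(z)v|&\lesssim|z|^{p-2}|v|^2+\mathbf 1_{p>2}|v|^p.\end{aligned} \tag{2.4}$$
Write $E(\sigma+v)=Lv-f-N(v)$, where
$$L=1-\Delta-g'(\sigma),\quad f=g(\sigma)-\sum g(U_j),\quad N(v)=g(\sigma+v)-g(\sigma)-g'(\sigma)v.$$
With $\nu=\min(1,p-1)$ we have $|g'(\sigma+v)-g'(\sigma)|\lesssim|v|^\nu+|v|^{p-1}$. By the Hölder and Sobolev inequalities, for $\|v\|,\|v'\|\le1$,
$$\|N(v)-N(v')\|_*\lesssim(\|v\|+\|v'\|)^\nu\|v-v'\|,\qquad|\Gamma(\sigma+v)-\Gamma(\sigma)|\lesssim\|v\|. \tag{2.5}$$

The two-bump integrals in the next proof are those of [3].

**Lemma 1.** *Let $m'=\#\{j:R_j\le R+2\}$. For arbitrary phases,*
$$\sqrt{m'}\,F(t)\lesssim\Gamma(\sigma)\lesssim\sqrt m\,F(t).$$
*If the phases lie in an arc of length $\Theta'<\pi$, then also $\sum t_j^2\lesssim_{\Theta'}\Gamma(\sigma)^2$.*

*Proof.* Recall that $\Gamma(\sigma)=\|f\|_*$. Set
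$$\Phi(r)^2=\phi(r)^2\int_1^{r/2}e^{(4-2p)s}s^{(d-1)(\frac32-p)}\,ds .$$
Evaluating the integral gives $\Phi(r)\approx F(\phi(r))$.

Let $|y|=r$ and $|x|=s\in[1,r/2]$, and let $\vartheta$ be the angle between $x$ and $y$. Then $|x-y|-(r-s)\approx s\vartheta^2$. Therefore
$$\int_{|x|=s}Q(x)^{2p-2}Q(x-y)^2\,dS\approx\phi(r)^2e^{(4-2p)s}s^{(d-1)(\frac32-p)}, \tag{2.6}$$
and the same holds for the integral over the cap $\vartheta\le1/16$.

*Upper bound.* Let $M=d(p-1)$. We claim that
$$\int_{|x|\le|x-y|}(1+|x|/r)^{2M}Q(x)^{2p-2}Q(x-y)^2\,dx\lesssim\Phi(r)^2. \tag{2.7}$$
For $p>2$ this follows from $Q(x)Q(x-y)\lesssim\phi(r)$. For $p\le2$, that inequality handles $|x|\le1$, and (2.6) handles $1\le|x|\le r/2$. In the remaining region,
$$Q(x)^{2p-2}Q(x-y)^2\lesssim r^{-p(d-1)}e^{-p(|x|+|x-y|)}.$$
The part of that region where $n-1\le|x|+|x-y|-r<n$ lies in $B(0,\frac r2+n)\cap B(y,\frac r2+n)$, whose volume is $O(n^dr^{(d-1)/2})$. Summing over $n\ge1$ gives $O(r^{(d-1)(1/2-p)}e^{-pr})=O(\Phi(r)^2)$. This proves (2.7).

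On $V_j$, (2.2) and (2.4) give $|f|\lesssim(1+|x-y_j|/R)^MQ_j^{p-1}\sum_{k\ne j}Q_k$. Thus
$$\|f\|_{L^2(V_j)}\lesssim\sum_{k\ne j}(r_{jk}/R)^M\Phi(r_{jk})\lesssim\Phi(R)\sum_{k\ne j}e^{-(r_{jk}-R)/2}\lesssim\Phi(R).$$
Squaring and summing proves the upper bound.

*Lower bound.* Let $R_j\le R+2$, and choose $k=k(j)$ with $r_{jk}=R_j$. For a large constant $A$, let $\Omega_j$ be the set where $s=|x-y_j|\in[A,R/2-A]$ and the angle between $x-y_j$ and $y_k-y_j$ is at most $1/8$. These sets are disjoint.

Let $x'$ be the point of $[y_j,y_k]$ at distance $s$ from $y_j$. For $l\ne j,k$,
$$|x'-y_l|^2\ge R^2-s(r_{jk}-s)\ge(R-s/2)^2.$$
On $\Omega_j$ it follows that $|x-y_l|\ge R-5s/8$, whereas $|x-y_k|\le R+2-7s/8$. So $\sum_{l\ne j,k}Q_l\lesssim e^{-A/4}Q_k$. Also $Q_k\lesssim e^{-2A}Q_j$. Fixing $A$ large, we obtain from (2.4)
$$|f-g'(U_j)U_k|\le\tfrac12Q_j^{p-1}Q_k\le\tfrac12|g'(U_j)U_k|\quad\text{on }\Omega_j.$$

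Take cutoffs $0\le\chi_j\le1$ supported in $\Omega_j$, with bounded gradients, equal to $1$ where $A+1\le s\le R/2-A-1$ and the angle is at most $1/16$. By (2.6), the function $\zeta=\sum\chi_jg'(U_j)U_{k(j)}$ satisfies
$$\langle f,\zeta\rangle\gtrsim m'\Phi(R)^2\gtrsim\|\zeta\|^2.$$
This proves the lower bound.

*Phases in an arc.* Rotate so that $|\theta_k|\le\Theta'/2$. Let $b_j=\sum_{k\ne j}Q_k(y_j)$, so that $t_j\lesssim b_j=o(1)$. On $B(y_j,1)$ we have $f=g'(U_j)\sum_{k\ne j}U_k+o(b_j)$. Hence
$$f\cdot g'(U_j)^{-1}1=\sum_{k\ne j}\cos\theta_k\,Q_k+o(b_j)\gtrsim b_j.$$
Testing $f$ against $\sum b_j(1-|x-y_j|)_+\,g'(U_j)^{-1}1$ gives $\sum b_j^2\lesssim\|f\|_*^2$. ∎

Put $Z_{j0}=iU_j$ and $Z_{ja}=\partial_aU_j$ for $1\le a\le d$. Let
$$W_{ja}=(1-\Delta)Z_{ja}=g'(U_j)Z_{ja},\qquad\Pi v=\big((v,Z_{ja})\big)_{j,a}.$$
Coefficient vectors carry the Euclidean norm. For $j\ne k$ we have $|(Z_{ja},Z_{kb})|\lesssim\phi(r_{jk})$. By Schur's test, the Gram matrix of the $Z_{ja}$ differs by $o(1)$ in operator norm from a diagonal matrix with entries $\approx1$.

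**Lemma 2.** *If $Lv=h+\mathbf c\cdot W$, then $\|v\|+|\mathbf c|\lesssim\|h\|_*+|\Pi v|$.*

*Proof.* We have $|LZ_{ja}|=|(g'(U_j)-g'(\sigma))Z_{ja}|\le o(1)e^{-|x-y_j|/4}$. Testing with $\mathbf c\cdot Z$ and using (2.3) gives
$$|\mathbf c|+\|Lv\|_*\lesssim\|h\|_*+o(1)\|v\|.$$

Let $\chi_j=\chi((x-y_j)/R)$, where $\chi\in C_c^\infty(B_{1/2})$ equals $1$ on $B_{1/4}$. Put $\chi_0=1-\sum_{j\ge1}\chi_j$, $U_0=0$ and $L_j=1-\Delta-g'(U_j)$. Nondegeneracy and the Fredholm alternative give
$$\|\chi_jv\|\lesssim\|L_j(\chi_jv)\|_*+\sum_a|\langle W_{ja},\chi_jv\rangle|,$$
where the last sum is absent for $j=0$. Moreover,
$$L_j(\chi_jv)=\chi_jLv+[-\Delta,\chi_j]v+(g'(\sigma)-g'(U_j))\chi_jv.$$

The cutoffs have bounded overlap, so $\sum\|\chi_jLv\|_*^2\lesssim\|Lv\|_*^2$ by duality. Their derivatives are $o(1)$, and $\sigma-U_j=o(1)$ on $\operatorname{supp}\chi_j$. Square and sum over $j$, applying (2.3) to $(1-\chi_j)W_{ja}$. This gives $\|v\|\lesssim\|Lv\|_*+|\Pi v|+o(1)\|v\|$, and the lemma follows. ∎

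A *weight* will mean a function $w=\langle(x-x_0)/\lambda\rangle^{-s}$ with $\lambda\ge R$ and $0\le s\le2$. It satisfies $w(x)\lesssim\langle x-y\rangle^2w(y)$.

**Lemma 3.** *If $\Gamma(\sigma)$ is small, there is $u_\sigma=\sigma+\rho\in H^2\cap L^\infty$ with*
$$\Pi\rho=0,\qquad E(u_\sigma)=\mathbf c\cdot W,\qquad\|\rho\|\lesssim\Gamma(\sigma),\qquad\Gamma(u_\sigma)\approx|\mathbf c|.$$
*It is real if $\sigma$ is real. For every weight $w$,*
$$\int w\big(|\nabla\rho|^2+|\rho|^2+|\rho|^{p+1}\big)\lesssim\int w|f|^2. \tag{2.8}$$
*If $\|u-\sigma\|$ is small and $\Pi(u-\sigma)=0$, then $\|u-u_\sigma\|+|\mathbf c|\lesssim\Gamma(u)$.*

*Proof.* By Lemma 2 and the Fredholm alternative, the problem $Lv=h+\mathbf c\cdot W$, $\Pi v=0$ has a uniformly bounded solution operator. By (2.5), the contraction principle gives a unique small $\rho$. Uniqueness and complex conjugation give the assertion about real sums. Regularity follows from the usual subcritical bootstrap. For the last assertion, apply Lemma 2 and (2.5) to
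$$L(u-u_\sigma)=E(u)+N(u-\sigma)-N(\rho)-\mathbf c\cdot W.$$

For (2.8), put $\psi=\sqrt w$, $\psi_j=\psi(y_j)$ and $\mathbf c'_{ja}=\psi_j\mathbf c_{ja}$. Then
$$L(\psi\rho)=\psi f+\mathbf c'\cdot W+\psi N(\rho)-\operatorname{div}(\rho\nabla\psi)-\nabla\psi\cdot\nabla\rho+\sum\mathbf c'_{ja}(\psi/\psi_j-1)W_{ja}.$$
We have $\|\psi N(\rho)\|_*\lesssim\|\rho\|^\nu\|\psi\rho\|$. Since $|\nabla\ln\psi|\le1/R$, the last three terms have dual norm $o(1)(\|\psi\rho\|+|\mathbf c'|)$, using (2.3). Similarly,
$$(\psi\rho,Z_{ja})=\langle(1-\psi_j/\psi)W_{ja},\psi\rho\rangle$$
gives $|\Pi(\psi\rho)|=o(1)\|\psi\rho\|$. Lemma 2 now yields $\|\psi\rho\|\lesssim\|\psi f\|_{L^2}$. Finally, $\int w|\rho|^{p+1}\lesssim\|\rho\|^{p-1}\|\psi\rho\|^2$. ∎

### Reduction of the upper bounds

Assume (H). Let $\xi\in\mathbb R^{m(d+1)}$ denote the parameters of a sum, and $\tilde\xi$ those of $\tilde\sigma$. The Gram matrix estimate and $Q\in H^3$ give
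$$\|\sigma(\xi)-\tilde\sigma\|\ge c|\xi-\tilde\xi|-C|\xi-\tilde\xi|^2.$$
Minimize $\|u-\sigma(\xi)\|$ over a closed ball of small fixed radius about $\tilde\xi$. A minimizer satisfies $|\xi-\tilde\xi|\lesssim\delta$, so it is interior. The resulting sum $\sigma$ satisfies
$$\|u-\sigma\|\le\delta,\qquad\Pi(u-\sigma)=0,\qquad R\ge\delta^{-1}-1.$$
If $u$ and $\tilde\sigma$ are real, we keep the phases fixed. Orthogonality to $iU_j$ is then automatic.

For bounded $m$, both $\Gamma(\sigma)$ and $\Gamma(u)$ are small by Lemma 1 and (2.5). In Theorem A we may assume $\Gamma(u)\le\delta$, since otherwise (1.2) is immediate. Then $\Gamma(\sigma)\lesssim\delta$ by (2.5). In all cases Lemmas 1 and 3 give
$$\|u-\sigma\|\lesssim\Gamma(u)+\sqrt m\,F(t),\qquad|\mathbf c|\lesssim\Gamma(u). \tag{2.9}$$
It remains to bound $|\mathbf c|$ from below.

## 3. A weighted balance law

Define the force and the phase current at the $j$th bump, and their total size, by
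$$\mathcal F_j=\sum_{k\ne j}T(r_{jk})\cos\theta_{jk}\,n_{jk},\qquad\mathcal J_j=\sum_{k\ne j}P(r_{jk})\sin\theta_{jk},\qquad\mathcal N^2=\sum_j(|\mathcal F_j|^2+\mathcal J_j^2).$$
Fix $1<\gamma<\gamma_*:=\min(2,\frac{p+1}2)$.

**Proposition 4.** *In the setting of Lemma 3, let $w$ be a weight. Let $X:\mathbb R^d\to\mathbb R^d$ and $\eta:\mathbb R^d\to\mathbb R$ be Lipschitz, with $|X|+|\eta|\lesssim1$ and $|\nabla X|+|\nabla\eta|\lesssim w$. Denote values at $y_j$ by a subscript $j$. Then*
$$\Big|\sum X_j\cdot\mathcal F_j\Big|+\Big|\sum\eta_j\mathcal J_j\Big|\lesssim\sqrt m\,|\mathbf c|+\sum w_je^{-\gamma R_j}. \tag{3.1}$$
*Moreover,*
$$\mathcal N\lesssim|\mathbf c|+me^{-\gamma R},\qquad|\mathbf c|\lesssim\mathcal N+me^{-\gamma R}. \tag{3.2}$$

*Proof.* **Identities.** In this proof write $u=u_\sigma$ and $G(z)=|z|^{p+1}/(p+1)$. Set
$$D=\sum_kg(U_k)-g(u),\qquad H_j=g'(U_j)(u-U_j)+D,$$
$$\mathcal H=\sum_j\big[G(U_j)+g(U_j)\cdot(u-U_j)\big]-G(u).$$
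Then $h:=\mathbf c\cdot W=(1-\Delta)\rho+D$. Since $\rho=u-U_j-\sum_{k\ne j}U_k$,
$$\langle h,Z_{ja}\rangle=\int H_j\cdot Z_{ja}-\sum_{k\ne j}(U_k,Z_{ja}).$$
Differentiating $(U_j,U_k)=P(r_{jk})\cos\theta_{jk}$ in the parameters, we obtain
$$\langle h,\nabla U_j\rangle=-\mathcal F_j+\int H_j\cdot\nabla U_j,\qquad\langle h,iU_j\rangle=\mathcal J_j+\int H_j\cdot iU_j. \tag{3.3}$$
The chain rule and $g'(z)(iz)=ig(z)$ give the pointwise identities
$$\partial_a\mathcal H=\sum_jH_j\cdot\partial_aU_j+D\cdot\partial_a\rho,\qquad0=\sum_jH_j\cdot iU_j+D\cdot i\rho.$$

Combine these with (3.3) and integrate by parts. This is justified because $\rho\in H^2$ and $\mathcal H\in W^{1,1}$. With summation over $a,b$, we get
$$\begin{aligned}\Big\langle h,\sum X_j\cdot\nabla U_j+X\cdot\nabla\rho\Big\rangle={}&-\sum X_j\cdot\mathcal F_j+\sum\int H_j\cdot\big((X_j-X)\cdot\nabla U_j\big)\\&+\int\partial_aX^b\,\partial_a\rho\cdot\partial_b\rho-\int\Big(\frac{|\nabla\rho|^2+|\rho|^2}2+\mathcal H\Big)\operatorname{div}X,\end{aligned}$$
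$$\Big\langle h,\sum\eta_j\,iU_j+i\eta\rho\Big\rangle=\sum\eta_j\mathcal J_j+\sum\int(\eta_j-\eta)H_j\cdot iU_j+\int\partial_a\eta\,\partial_a\rho\cdot i\rho.$$

By (2.3), $\|h\|_{L^2}\lesssim|\mathbf c|$ and both left sides are $O(\sqrt m|\mathbf c|)$. Also
$$|X_j-X(x)|+|\eta_j-\eta(x)|\lesssim w(x)\langle x-y_j\rangle^3.$$
Put $\tilde Q_j=\langle x-y_j\rangle^3Q_j$ and $\mathcal R=|\mathcal H|+\sum|H_j|\tilde Q_j$. Then (3.1) follows once we show
$$\int w\big(\mathcal R+|\nabla\rho|^2+|\rho|^2\big)\lesssim\sum w_je^{-\gamma R_j}. \tag{3.4}$$
So does (3.2), by taking $w=1$ and using (3.3) and the Gram matrix estimate.

**Proof of (3.4).** On $V_l$ put $a=Q_l$, $b=\sum_{j\ne l}\tilde Q_j$ and $v=b+|\rho|$, so that $|u-U_l|\le v$. By (2.4),
$$\begin{aligned}|H_l|&\lesssim a^{p-2}v^2+\mathbf 1_{p>2}v^p+b^p,\\ \sum_{j\ne l}|H_j|\tilde Q_j&\lesssim b(a^{p-1}v+v^p)+b^p(a+v),\\ |\mathcal H|&\lesssim a^{p-1}v^2+v^{p+1}+b^p(a+v).\end{aligned}$$
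Let $s_1\le s_2$ be the distances from $x$ to the two nearest centres. Young's inequality and the boundedness of $a,b$ give
$$\mathcal R\lesssim\langle s_1\rangle^C(a^{p-1}v^2+ab^p)+v^{p+1},\qquad|f|^2\lesssim a^{p-1}b^2+b^{p+1}.$$

We have $a\lesssim e^{-s_1}$ and, by (2.2), $b\lesssim_\epsilon e^{-(1-\epsilon)s_2}$ for each $\epsilon>0$. Each of
$$(p-1)s_1+2s_2,\qquad s_1+ps_2,\qquad(p+1)s_2$$
is at least $\gamma_*(s_1+s_2)$, and $s_1+s_2\ge R_l$. Hence, for some $c>0$,
$$|f|^2\lesssim e^{-\gamma R_l-cs_1},\qquad\mathcal R\lesssim|\rho|^2+|\rho|^{p+1}+e^{-\gamma R_l-cs_1}\quad\text{on }V_l.$$
Multiply by $w$, integrate, and use $w\lesssim w_l\langle s_1\rangle^2$ together with (2.8). This proves (3.4). ∎

## 4. The upper bounds in Theorem A

By (2.9), it suffices to prove
$$t\lesssim\sqrt m\,|\mathbf c|. \tag{4.1}$$

### Dimension one

Order the centres and choose $l$ with $y_{l+1}-y_l=R$. Apply (3.1) with
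$$X=\eta=\min(1,(x-y_l)_+),\qquad w=\langle(x-y_l)/R\rangle^{-2}.$$
Here $\sum w_j\lesssim1$. By antisymmetry, only pairs $k\le l<j$ contribute to the left side, and $r_{jk}\ge(j-k)R$. Therefore
$$T(R)|\cos\theta_{l+1,l}|+P(R)|\sin\theta_{l+1,l}|\lesssim\sqrt m|\mathbf c|+e^{-\gamma R}.$$
This gives (4.1) for arbitrary phases.

### Phases in an arc

After a rotation, $|\theta_j|\le\Theta'/2$ with $\Theta'=(\Theta+\pi)/2<\pi$. By Lemma 1,
$$\sum t_j^2\lesssim1. \tag{4.2}$$
Translate and relabel so that $y_1=0$ and $R_1=R$. Fix $\kappa>0$ with $1+2\kappa<\gamma$, and put $\beta=\kappa/8<1/16$.

**The multipliers.** Let $4\le K\le\Lambda$ be constants to be chosen. Set
$$\lambda=\Lambda R,\qquad\mu(x)=\langle x/\lambda\rangle,\qquad w=\mu^{\beta-1},$$
$$X(x)=(\nabla\Psi)(x/\lambda),\qquad\text{where }\Psi(z)=\langle z\rangle-\langle z\rangle^{1-\beta}.$$
Computing the radial and tangential eigenvalues of $\nabla^2\Psi$ gives
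$$|X|\le1,\qquad\beta(1-\beta)\lambda^{-1}\mu^{-1-\beta}I\le\nabla X\le\lambda^{-1}\mu^{-1}I. \tag{4.3}$$
Put $\eta_j=K\Lambda^{-1}w_j\theta_j$ and $\eta=\sum\eta_j(1-|x-y_j|)_+$. Proposition 4 applies. Also
$$\sum_j(X_j\cdot\mathcal F_j+\eta_j\mathcal J_j)=\sum_{j<k}I_{jk},$$
where
$$I_{jk}=T(r_{jk})\cos\theta_{jk}\;n_{jk}\cdot(X_j-X_k)+P(r_{jk})\sin\theta_{jk}\,(\eta_j-\eta_k).$$
For a given pair write $\bar\mu=\max(\mu_j,\mu_k)$. Call the pair *short* if $r_{jk}\le2R\bar\mu^\beta$, and *long* otherwise.

**Short pairs.** Since $|\nabla\mu|\le1/\lambda$, we have $\mu\approx\bar\mu$ on $[y_j,y_k]$. With constants independent of $K$ and $\Lambda$, (4.3) gives
$$c\Lambda^{-1}\bar\mu^{-1-\beta}\le n_{jk}\cdot(X_j-X_k)\le C\Lambda^{-1}\bar\mu^{\beta-1}.$$
Similarly,
$$|w_j-w_k|\le C\Lambda^{-1}\bar\mu^{2\beta-2}\le C\Lambda^{-1}\bar\mu^{-1-\beta}.$$
For $|\theta|\le\Theta'$ we have $\cos\theta\ge1-\theta^2/2$ and $\theta\sin\theta\ge c\theta^2$. Writing $w_j\theta_j-w_k\theta_k=w_j\theta_{jk}+(w_j-w_k)\theta_k$, we find
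$$I_{jk}\ge\frac{\phi(r_{jk})}\Lambda\Big[\Big(c-\frac{CK}\Lambda\Big)\bar\mu^{-1-\beta}+(cK-C)\,\theta_{jk}^2\,\bar\mu^{\beta-1}\Big].$$
Fix $K$ large and then $\Lambda$ large. For every short pair,
$$I_{jk}\gtrsim\phi(r_{jk})\big(\mu_j^{-1-\beta}+\mu_k^{-1-\beta}\big).$$

**Long pairs.** Here $r_{jk}\ge\frac32R+\mu_j^\beta+\mu_k^\beta$. At most $(1+2\Lambda n)^d$ indices have $\mu_j\le n$. Thus
$$\sum_{\rm long}\big(|I_{jk}|+\phi(r_{jk})\big)\lesssim e^{-3R/2}\Big(\sum_je^{-\mu_j^\beta}\Big)^2=o(t).$$

Let $S=\sum t_j\mu_j^{-1-\beta}$. Since $\mu_1=1$, we have $S\ge t$. The two estimates above and (3.1) give
$$S\lesssim\sqrt m|\mathbf c|+\sum w_jt_j^{1+2\kappa}. \tag{4.4}$$

**Absorbing the error.** If $t_j^\kappa\le\mu_j^{-2\beta}$, then $w_jt_j^{1+2\kappa}\le t^\kappa t_j\mu_j^{-1-\beta}$. Otherwise $\mu_j^{-1}<t_j^4$, so $w_j\le\mu_j^{-1/2}\le t_j^2$. By (4.2), the last sum in (4.4) is therefore at most
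$$t^\kappa S+Ct^{1+2\kappa}=o(S).$$
Hence $t\le S\lesssim\sqrt m|\mathbf c|$. This proves (4.1) and (1.2). ∎

## 5. The upper bounds in Theorems B and C

### A geometric lemma

Let $x_1,\dots,x_n\in\mathbb R^d$ have mutual distances at least $1$. A *stress* is a symmetric family of real numbers $\omega_{jk}$, vanishing unless $|x_j-x_k|=1$, such that $\sum_k\omega_{jk}(x_j-x_k)=0$ for every $j$.

**Lemma 5.** *If $n\le6$, every stress vanishes. If seven points in a plane carry a nonzero stress, they are the vertices and centre of a regular unit hexagon. The stress is then a multiple of the one equal to $1$ on the sides and $-1$ on the spokes.*

*Proof.* Suppose $\omega\ne0$. Call $jk$ an edge if $\omega_{jk}\ne0$, and discard isolated points.

*Planar configurations with at most seven points.* At an extreme point of the convex hull, equilibrium requires at least three edges. Any two of them make an angle of at least $\pi/3$. So there are exactly three, and the interior angle of the hull is at least $2\pi/3$. The hull therefore has at least six vertices. It cannot have seven, since no graph on seven vertices has all degrees equal to three.

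So the hull is a hexagon with all angles $2\pi/3$. At each vertex the edges run along the two sides and the bisector. Since the sides have length at least $1$, the bisecting edge ends in the interior. Thus there is a seventh point, and all six bisecting edges end there. The other edges are the sides, so the hexagon is regular with side $1$. Equilibrium at its vertices gives the stated form of $\omega$.

*Nonplanar configurations with $n\le6$.* Let $\Omega$ be the symmetric matrix with off-diagonal entries $\omega_{jk}$ and zero row sums. Each row is a nonzero affine dependence among the points, so $1\le\operatorname{rank}\Omega\le n-4$.

If the rank is $1$, then $\Omega$ has no zero entry. The points then form a regular simplex, which has no affine dependence. So the rank is $2$, $n=6$, and the affine span has dimension $3$. Write $\Omega_{jk}=B(v_j,v_k)$, with $v_j\in\mathbb R^2\setminus\{0\}$ and $B$ a nondegenerate symmetric form. Put $O_j=\{k:\Omega_{jk}=0\}$. The vectors $v_k$, $k\in O_j$, are parallel.

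We claim that no vertex $l$ has two non-neighbours. Suppose one does. Put $A=O_l$ and fix $j\in A$. The entries of $\Omega$ on $A\times A$ are either all zero or all nonzero.

If they are all zero, then $v_l\parallel v_j$, so $l\in A$ and $|A|\ge3$. Row $l$ is then an affine dependence among at most three points of the unit sphere about $x_l$. This is impossible.

If they are all nonzero, then $A$ spans a regular unit simplex, $|A|\ge2$, and $l\in O_j\setminus A$. Every vertex outside $A'=A\cup O_j$ is joined to every vertex of $A'$. Equilibrium at $j$ reads
$$\sum_{k\in A}\omega_{jk}(x_k-x_j)+\sum_{k\notin A'}\omega_{jk}(x_k-x_j)=0.$$
The first sum is nonzero, so there are vertices outside $A'$. They all have the same orthogonal projection $o$ onto the affine span of $A'$, namely its circumcentre. Projecting the equation shows that $o$ lies in the affine span of $A$. So $o$ is the centroid of $A$, and the circumradius $r$ satisfies $r^2<1/2$. The mean of $|x_l-x_k|^2$ over $k\in A$ is then $2r^2<1$, a contradiction. This proves the claim.

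We can therefore split the points into three pairs so that points in different pairs are always joined. The three difference vectors of the pairs are mutually orthogonal. Each midpoint lies in all three bisecting planes, so the midpoints coincide. Thus, in suitable coordinates, the points are $\pm e_a/\sqrt2$, $a=1,2,3$.

Equilibrium forces the four stresses between pairs $a$ and $b$ to have a common value $s_{ab}$, with
$$s_{12}+s_{13}=s_{12}+s_{23}=s_{13}+s_{23}=0.$$
Hence $\omega=0$, a contradiction. ∎

### Limits of nearly balanced sums

Fix $m$, and consider a sequence of sums with $R\to\infty$ and $\mathcal N=o(t)$. Pass to a subsequence along which the phases converge and $\tau_{jk}=\lim\phi(r_{jk})/t\in[0,1]$ exists.

Consider a connected component of the graph $\{\tau_{jk}>0\}$ containing a closest pair, and fix a vertex $j_0$ in it. On this component we may assume that $x_j=\lim(y_j-y_{j_0})/R$ exists. These points have mutual distances at least $1$, with equality on edges. By (2.1), the limiting phases satisfy
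$$\sum_k\tau_{jk}\cos\theta_{jk}\,(x_j-x_k)=0,\qquad\sum_k\tau_{jk}\sin\theta_{jk}=0. \tag{5.1}$$

### Proof of Theorem B(a)

If $m\le6$, Lemma 5 shows that $\cos\theta_{jk}=0$ on every edge of such a limit. This cannot happen for sums with all $|\cos\theta_{jk}|\ge1/2$. That condition holds for $\sigma$ when $\tilde\sigma$ is real and $\delta$ is small.

For arbitrary phases we get $\theta_{jk}=\pm\pi/2$ modulo $2\pi$ on edges, so the graph has no triangle. By the second equation in (5.1), it has no vertex of degree one. This is impossible if $m\le3$.

In both cases, therefore, $t\lesssim\mathcal N$ for large $R$. By (3.2), $t\lesssim|\mathbf c|$, and (2.9) completes the proof. ∎

### The upper bound in Theorem C

We show that, for large $R$,
$$\epsilon:=\phi(qR)\lesssim\mathcal N. \tag{5.2}$$
This suffices. Indeed, $p>2q-1$ allows us to choose $\gamma>q$, and then (3.2) and (2.9) give $\phi(qR)\lesssim\Gamma(u)$. Hence
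$$t\lesssim\Gamma(u)^{1/q}|\ln\Gamma(u)|^{-(1-\frac1q)\frac{d-1}2},$$
and (2.9) gives the stated bound.

Suppose, contrary to (5.2), that $\mathcal N=o(\epsilon)$ along a sequence with $R\to\infty$. Pass to the limit (5.1).

**Four complex bumps.** As above, the graph has no triangle and no vertex of degree one, so it is a cycle $1234$. By (5.1), $\tau_{j+1,j}\sin\theta_{j+1,j}$ is independent of $j$. After possibly reversing the cycle, we have along the sequence
$$r_{j,j+1}=R+o(1),\qquad\theta_{j+1,j}=\frac\pi2+\alpha_j\pmod{2\pi},\qquad\alpha_j\to0,\quad\sum\alpha_j=0.$$

The quadrilateral inequality $r_{13}^2+r_{24}^2\le\sum r_{j,j+1}^2$ shows that one diagonal has length at most $\sqrt2R+o(1)$. On both diagonals $\cos\theta_{jk}\to-1$. Hence
$$M:=\max_{j\ne k}|T(r_{jk})\cos\theta_{jk}|\gtrsim\epsilon.$$
Along a subsequence, let $s_{jk}=\lim M^{-1}T(r_{jk})\cos\theta_{jk}$. These numbers are not all zero, $s_{13},s_{24}\le0$, and $\sum_ks_{jk}n_{jk}=0$ in the limit.

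The limiting quadrilateral has unit sides and diagonals in $[1,\sqrt3]$, so no three vertices are collinear. The nontrivial relation makes it planar, so it is a rhombus. At each vertex, equilibrium says that the two sides carry the same value of $s$, and the diagonal carries a negative multiple of that value. So all four sides carry the same positive value.

Thus $\cos(\frac\pi2+\alpha_j)>0$ eventually for every $j$, which means $\alpha_j<0$. This contradicts $\sum\alpha_j=0$.

**Seven real bumps in the plane.** By Lemma 5, the limit is a regular hexagon with its centre, which we place at the origin. The product of the signs $\cos\theta_{jk}$ around a triangle is $1$. Hence the six outer bumps have one sign, the central bump has the other, and all twelve edges have $\tau_e=1$. Let $\omega_e=1$ on sides and $\omega_e=-1$ on spokes.

Put $\ell=\max_e(r_e-R)=o(1)$, and note that $\min_er_e=R$. The six central angles are $\pi/3+O(\ell/R)$. After a rigid motion,
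$$y_j=Rx_j+z_j,\qquad|z_j|\lesssim\ell.$$

At each outer vertex, $\mathcal F_j=o(\epsilon)$ shows that the three values $T(r_e)$ agree up to $O(t\ell/R+\epsilon)$. So all twelve values agree to this order. By (2.1), $t\ell\lesssim t\ell/R+\epsilon$, and hence $t\ell\lesssim\epsilon$.

For an edge $e=jk$,
$$r_e-R=(x_j-x_k)\cdot(z_j-z_k)+O(\ell^2/R).$$
Since $\omega$ is a stress, $\sum\omega_e(r_e-R)=O(\ell^2/R)$. Also $\sum\omega_e=0$, and $(rT)'=-(c_0+o(1))Rt$ on $[R,R+\ell]$. Therefore
$$\sum_e\omega_e\,r_eT(r_e)=o(1)\,Rt\ell=o(R\epsilon).$$

Now use the identity
$$\sum_jy_j\cdot\mathcal F_j=\sum_{j<k}\cos\theta_{jk}\,r_{jk}T(r_{jk}).$$
Its left side is $o(R\epsilon)$. On the right, the twelve edges and the three long diagonals contribute $o(R\epsilon)$. The six short diagonals have length $\sqrt3R+o(1)$ and contribute $(6\sqrt3\,c_0+o(1))R\epsilon$. This contradiction proves (5.2). ∎

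## 6. Examples and optimality

Fix $m$, take sums $\sigma$ with $R\to\infty$, and consider the functions $u_\sigma$ of Lemma 3. Suppose that at least $m'$ indices satisfy $R_j\le R+1$. We claim that, for $R$ large,
$$\operatorname{dist}_m(u_\sigma)\ge c\sqrt{m'}\,F(t)-C\,\Gamma(u_\sigma), \tag{6.1}$$
with $c,C$ independent of $m$.

Choose $m$-sums $\sigma'$ with $\|u_\sigma-\sigma'\|\le\operatorname{dist}_m(u_\sigma)+t^2$. Then $\|\sigma-\sigma'\|\to0$. Each $y_j$ has a centre of $\sigma'$ at bounded distance, since otherwise $\sigma'(\cdot+y_j)\rightharpoonup0$ along a subsequence. By counting, it has exactly one. Taking weak limits shows that the distance to it is $o(1)$.

Lemma 1 therefore gives $\Gamma(\sigma')\gtrsim\sqrt{m'}F(t)$. On the other hand, (2.5) gives $\Gamma(\sigma')\le\Gamma(u_\sigma)+C\|u_\sigma-\sigma'\|$. This proves (6.1).

### Optimality in Theorem A

Take a positive sum with $y_{j+1}-y_j=r_je_1$, where the large numbers $r_j$ are defined by
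$$T(r_j)=T(R)\,\frac{\min(j,m-j)}{\lfloor m/2\rfloor},\qquad1\le j<m.$$
This is possible by (2.1). Then
$$\mathcal J_j=0,\qquad|\mathcal F_j|\le\frac{T(R)}{\lfloor m/2\rfloor}+O(e^{-2R}).$$
By (3.2), $\Gamma(u_\sigma)\le Ct/\sqrt m$ once $R$ is large in terms of $m$.

Whenever $\min(j,m-j)\ge m/4$, we have $r_j\le R+\ln2+o(1)$. So $m'\gtrsim m$. For $m\ge m_0(d,p)$, (6.1) yields
$$\operatorname{dist}_m(u_\sigma)\gtrsim\sqrt m\,F(t)\gtrsim\sqrt m\,F\big(\sqrt m\,\Gamma(u_\sigma)\big).$$
This completes the proof of Theorem A. ∎

### Theorem B(b) and optimality in Theorem C

We use two planar configurations in $\mathbb R^d$.

- **The square ($q=\sqrt2$).** Put the phases $1,i,-1,-i$ at consecutive vertices of a square of side $R$. The sides exert no force, and their currents cancel at each vertex. Only the diagonals contribute to $\mathcal N$.
- **The centred hexagon ($q=\sqrt3$).** Put positive bumps at the vertices of a regular hexagon of side $R$, and a negative bump at its centre. At each outer vertex the forces of the two sides cancel that of the spoke. The force at the centre and all currents vanish.

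For larger $m$, add positive bumps at distance at least $2R$ from all other centres. In each case $\mathcal N\lesssim_m\phi(qR)$. By (3.2) and (6.1),
$$\Gamma(u_\sigma)\lesssim_m\phi(qR)+e^{-\gamma R},\qquad\operatorname{dist}_m(u_\sigma)\gtrsim F(\phi(R)).$$
For the hexagon, $u_\sigma$ is real. Since $\min(q,\gamma)>1$ and $F(s)=s^{\min(1,p/2)+o(1)}$ as $s\to0$, Theorem B(b) follows.

If $p>2q-1$, choose $\gamma>q$. Then $\Gamma(u_\sigma)\lesssim\phi(qR)$, so
$$\Gamma(u_\sigma)^{1/q}\,|\ln\Gamma(u_\sigma)|^{-(1-\frac1q)\frac{d-1}2}\lesssim\phi(R).$$
Applying $F$ proves the reverse inequality in Theorem C. ∎

## References

1. W. Ao, M. Musso, F. Pacard, J. Wei, *Solutions without any symmetry for semilinear elliptic problems*, J. Funct. Anal. 270 (2016), 884–956.
2. S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007/08), 1070–1111.
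3. H. Chen, Y.-L. Fan, X. Liao, *Sharp stability of $\Delta u-u+|u|^{p-1}u$ near a finite sum of ground states*, arXiv:2412.07530.
4. H. Chen, Y.-L. Fan, X. Liao, *Sharp stability near sums of ground states for fractional Schrödinger equations*, arXiv:2610.11204.
5. R. Connelly, *Rigidity and energy*, Invent. Math. 66 (1982).
6. B. Deng, L. Sun, J. Wei, *Sharp quantitative estimates of Struwe's decomposition*, Duke Math. J. 174 (2025).
7. A. Desyatnikov, Yu. Kivshar, *Rotating optical soliton clusters*, Phys. Rev. Lett. 88 (2002), 053901.
8. A. Figalli, F. Glaudo, *On the sharp stability of critical points of the Sobolev inequality*, Arch. Ration. Mech. Anal. 237 (2020).
9. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981).
10. K. Ishizuka, *Nonexistence of (1,6)-sign soliton solutions for the damped nonlinear Klein–Gordon equation in 2D*, arXiv:2611.26635.
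11. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Ration. Mech. Anal. 105 (1989).
12. M. Musso, F. Pacard, J. Wei, *Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schrödinger equation*, J. Eur. Math. Soc. 14 (2012), 1923–1953.
13. J. Wei, Y. Wu, *On the stability of the Caffarelli–Kohn–Nirenberg inequality*, Math. Ann. 384 (2022).
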